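\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Mills-type constants with fractional exponents]{Mills-type constants with large fractional exponents are irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J72, 11J81, 11J68}
\keywords{prime-representing constants, Mills' constant, Roth's method, Hausdorff dimension}

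\begin{abstract}
For a real number $c\geq 3$, let $\xi_c$ be the least $\xi>1$ for which the integer parts of $\xi^{c},\xi^{c^2},\xi^{c^3},\ldots$ are all prime. For integers $c$, Saito proved that $\xi_c$ is irrational, and transcendental if $c\geq 4$. We treat exponents which are not integers. If $c$ is rational with denominator $v$ and $c\geq 32v$, we show that $\xi_c$ is irrational; more precisely, it is not algebraic of degree at most $c/(32v)$. For real $c$, we show that $\xi_c$ is transcendental outside a set of Hausdorff dimension zero, and that $\xi_c$ is nevertheless rational for a dense set of $c$. All the results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the set of positive integers, $\cP$ for the set of primes, and $\lfloor x\rfloor$ for the integer part of $x$. A theorem of Mills \cite{Mills} provides a real number $\xi>1$ with
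\begin{equation}\label{eq:Mills}
\lfloor \xi^{c^k}\rfloor\in\cP\quad\text{for all } k\in\N
\end{equation}
when $c=3$. Niven \cite{Niven} observed that $c$ need not be an integer, and Matom\"aki \cite{Matomaki} reached every real $c\geq 2$. For each such $c$ there is a least $\xi>1$ satisfying \eqref{eq:Mills}, which we call $\xi_c$. Thus $\xi_3$ is Mills' constant.

Saito \cite{Saito} proved that $\xi_3$ is irrational and that $\xi_c$ is transcendental for all integers $c\geq 4$. He later deduced the transcendence of $\xi_3$ from the Density Hypothesis \cite{Saito2}. A proof of the Riemann hypothesis has recently been announced (see the account in \cite{Pintz}), and granting it, all integers $c\geq 3$ are settled. We make no use of that announcement.

As far as we know, the irrationality of $\xi_c$ has not been established for any $c\notin\N$. We prove the following three theorems.

\begin{theorem}\label{Theorem-rational}
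Let $c=u/v\geq 3$, where $u$ and $v$ are coprime positive integers. Then $\xi_c$ is not an algebraic number of degree at most $c/(32v)$. In particular, $\xi_c$ is irrational if $c\geq 32v$.
\end{theorem}

\begin{theorem}\label{Theorem-dimension}
The set of real numbers $c\geq 3$ for which $\xi_c$ is algebraic has Hausdorff dimension $0$.
\end{theorem}

\begin{theorem}\label{Theorem-dense}
For every non-empty open interval $J\subset[3,\infty)$, the set $\{\xi_c\colon c\in J\}$ contains a non-empty open interval. In particular, $\xi_c$ is rational for a dense set of $c\in[3,\infty)$.
\end{theorem}

For each denominator $v$, Theorem~\ref{Theorem-rational} gives irrationality for all but finitely many numerators. For instance, $\xi_{129/2},\xi_{131/2},\xi_{133/2},\ldots$ are irrational. Theorem~\ref{Theorem-dimension} extends Saito's transcendence theorem to all real exponents $c\geq 3$ outside a very thin set. Theorem~\ref{Theorem-dense} shows that the statement without exceptions is false on every interval.

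We derive Theorem~\ref{Theorem-rational} from a result on variable exponents. Given real numbers $c_1,c_2,\ldots\geq 2$, put $C_k=c_1\cdots c_k$ and, following \cite{Saito},
\[
\cW(c_k)=\{\xi>1\colon \lfloor \xi^{C_k}\rfloor\in\cP\text{ for all }k\in\N\}.
\]
We write $\cW(c)$ when all the $c_k$ equal $c$. The set $\cW(c_k)$ has a least element by \cite[Corollary~3.4]{Saito}.

Alkauskas and Dubickas \cite{AD} found transcendental elements of $\cW(c_k)$ for certain unbounded sequences. Saito and Takeda \cite{ST} showed that the least element is transcendental for unbounded sequences of integers, and bounded sequences of integers are the subject of \cite[Theorem~1.5]{Saito}. Rational $c_k$ are allowed in \cite{AD} and \cite{Saito2}. However, all of these results require $C_k$ to be an integer for large $k$. In the next theorem the denominator of $C_k$ may grow exponentially.

\begin{theorem}\label{Theorem-main}
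Let $d,v\in\N$. Let $c_k=u_k/v$, where $u_1,u_2,\ldots$ are positive integers satisfying
\begin{enumerate}
\item $\gcd(u_k,v)=1$ and $c_k\geq 3$ for all $k\in\N$\textup{;}
\item $c_k\leq e^k$ for all sufficiently large $k$\textup{;}
\item $c_k\geq 32dv$ for all sufficiently large $k$.
\end{enumerate}
Let $\xi=\min\cW(c_k)$. Then either $\xi$ is not an algebraic number of degree at most $d$, or $\xi^{C_m}$ is a prime number for some $m\in\N$.
\end{theorem}

\begin{corollary}
If \textup{(1)} and \textup{(2)} hold and $c_k\to\infty$, then either $\xi=\min\cW(c_k)$ is transcendental, or $\xi^{C_m}$ is a prime number for some $m\in\N$.
\end{corollary}

If $\xi^{C_m}=p\in\cP$, then $\xi$ generates the same field as $p^{1/(u_1\cdots u_m)}$, so its degree is $u_1\cdots u_m$. For a constant sequence this is at least $u\geq 32d$. Hence Theorem~\ref{Theorem-main} implies Theorem~\ref{Theorem-rational}. We prove Theorem~\ref{Theorem-main} in Section~\ref{Section-Proof}, and Theorems~\ref{Theorem-dimension} and \ref{Theorem-dense} in Section~\ref{Section-Real}.

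Our results say nothing about $\xi_2$, and they fall short of answering the following questions.

\begin{question}\label{Question-1}
Is $\xi_c$ transcendental for every rational $c\geq 3$? Is $\xi_{7/2}$ at least irrational?
\end{question}

\begin{question}
Is the set in Theorem~\ref{Theorem-dimension} uncountable?
\end{question}

The obstacles to Question~\ref{Question-1} are described in Section~\ref{Section-Further}.

\section{Strategy of the proof}

Put $\eta=19/40$. The only information on primes that we need is due to Baker, Harman, and Pintz \cite[p.~562]{BHP}.

\begin{theorem}\label{Theorem-BHP}
For all sufficiently large $x$, the interval $[x,x+x^{1-\eta}]$ contains a prime.
\end{theorem}

We first state Mills' construction in a form which lets us move either the base or the exponent.

\begin{lemma}\label{Lemma-Mills}
There is an absolute constant $Y_0$ with the following property. Let $f_k,f_{k+1},\ldots$ be continuous, increasing, unbounded functions on $[\tau,\infty)$. Suppose that $f_{m+1}\geq 3f_m$ and that $f_{m+1}-f_m$ is non-decreasing for all $m\geq k$, and that $Y=e^{f_k(\tau)}\geq Y_0$. Then there is $t\geq\tau$ such that $\lfloor e^{f_m(t)}\rfloor\in\cP$ for all $m>k$, and
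\[
f_k(t)-f_k(\tau)\leq 2e^{-\eta f_{k+1}(\tau)},\qquad e^{f_k(t)}\leq Y+3Y^{-17/40}.
\]
\end{lemma}

\begin{proof}
Let $t_k=\tau$. Given $t_m$, put $X_m=e^{f_{m+1}(t_m)}$, choose a prime $q_{m+1}\in[X_m,X_m+X_m^{1-\eta}]$, and define $t_{m+1}\geq t_m$ by $e^{f_{m+1}(t_{m+1})}=q_{m+1}$. Theorem~\ref{Theorem-BHP} applies at each step, because $X_k\geq Y^3$ and $X_{m+1}\geq q_{m+1}^3\geq X_m^3$. For $k\leq j\leq m$ we have
\[
0\leq f_j(t_{m+1})-f_j(t_m)\leq f_{m+1}(t_{m+1})-f_{m+1}(t_m)\leq X_m^{-\eta}.
\]
Hence $t_m$ tends to a finite limit $t$, and $0\leq f_j(t)-f_j(t_j)\leq 2X_j^{-\eta}$ for all $j\geq k$. Since $3\eta=57/40$, the case $j=k$ gives the two inequalities. For $j>k$ we obtain $q_j\leq e^{f_j(t)}\leq q_j+3q_j^{-17/40}<q_j+1$.
\end{proof}

We will use the lemma with $f_m(t)=C_mt$, where $e^t$ is the base, and with $f_m(t)=t^m\log\alpha$, where $t\geq 3$ is the exponent. Comparing these two uses leads to Theorems~\ref{Theorem-dimension} and \ref{Theorem-dense}. The idea of fixing the base and minimizing a parameter in the exponent also appears in \cite{Montaron}.

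Let us outline the proof of Theorem~\ref{Theorem-rational}. As in \cite{ST,Saito}, the minimality of $\xi=\xi_c$ forces
\[
z_k=\lfloor \xi^{c^k}\rfloor\,\xi^{-c^k}
\]
to be very close to $1$ for many $k$. When $c$ is an integer, Saito then applies the theorems of Mahler \cite{Mahler} and of Corvaja and Zannier \cite{CZ}. These concern integral powers of a fixed algebraic number. For $c=u/v$ they are unavailable, because the degree of $\xi^{c^k}$ grows like $v^k$ even if $\xi$ is rational.

We therefore apply Roth's method directly, with moving targets as in \cite{BvdP} and \cite[Section~6.5]{BG}. We construct a polynomial in $r$ variables which vanishes to high order at $(1,\ldots,1)$, and evaluate one of its derivatives at $(z_{k_1},\ldots,z_{k_r})$. As in Ridout's work \cite{Ridout}, only some monomials are allowed. We choose them so that the powers of $\xi$ which occur differ by integral powers. This removes the radicals, but it divides the number of available monomials by about $v^{k_r}$. To compensate, $r$ must be proportional to $k_r$.

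It follows that the ratios of the heights of successive approximations cannot all tend to infinity with $r$. Roth's lemma, even in Evertse's sharp form \cite{Evertse}, asks for ratios which do. We use Lemma~\ref{Lemma-Roth} in its place. That lemma also exploits the symmetry which comes from our choice of monomials, and this makes the condition on $c$ linear in $v$.

\section{Lemmas and auxiliary results}

When $c_{k+1}$ is not an integer, $\lfloor\xi^{C_{k+1}}\rfloor$ may be smaller than $\lfloor\xi^{C_k}\rfloor^{c_{k+1}}$, and then we may lose an approximation. The following variant of \cite[Lemma~3.9]{Saito} shows that an earlier approximation is then correspondingly better.

\begin{lemma}\label{Lemma-near}
Let $c_1,c_2,\ldots\geq 3$ be real numbers, let $\xi=\min\cW(c_k)$, and put $p_k=\lfloor\xi^{C_k}\rfloor$. Suppose that $\xi^{C_k}\neq p_k$ for all $k$. Then there is an infinite set $\cK\subset\N$ such that any two consecutive elements $k<k'$ of $\cK$ satisfy
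\begin{equation}\label{eq:near}
0<\log(\xi^{C_k}/p_k)\leq \xi^{-0.47C_{k'}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_m=\max_{j\leq m}p_j^{1/C_j}$. Then $a_m<\xi$ and $a_m\to\xi$. Let $m$ be large. Lemma~\ref{Lemma-Mills} with $f_j(t)=C_jt$ $(j\geq m)$ and $\tau=\log a_m$ gives $w\geq a_m$ such that $\lfloor w^{C_j}\rfloor\in\cP$ for $j>m$ and $C_m\log(w/a_m)\leq 2a_m^{-\eta C_{m+1}}$.

If $w<\xi$, then also $\lfloor w^{C_j}\rfloor=p_j$ for $j\leq m$, which contradicts the minimality of $\xi$. Thus $\xi\leq w$. Since $\eta>0.47$, for large $m$ we get
\[
C_m\log(\xi/a_m)\leq 2a_m^{-\eta C_{m+1}}\leq\xi^{-0.47C_{m+1}}.
\]
Let $\cK$ consist of the sufficiently large $k$ with $a_k>a_{k-1}$. This set is infinite. If $k<k'$ are consecutive in $\cK$ and $m=k'-1$, then $a_m=p_k^{1/C_k}$ and $C_k\leq C_m$, so \eqref{eq:near} follows.
\end{proof}

Let $h$ denote the absolute logarithmic Weil height. We need a special case of the theorem of Baker and W\"ustholz \cite{BW}.

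\begin{theorem}\label{Theorem-BW}
Let $\alpha_1,\alpha_2$ be positive elements of a real number field of degree at most $d$. Let $b_1,b_2$ be integers of absolute value at most $B$, where $B\geq 3$. If $\Lambda=b_1\log\alpha_1+b_2\log\alpha_2\neq 0$, then
\[
\log|\Lambda|\geq -K(1+h(\alpha_1))(1+h(\alpha_2))\log B,
\]
where $K$ depends only on $d$.
\end{theorem}

\begin{lemma}\label{Lemma-gaps}
In Lemma~\ref{Lemma-near}, suppose further that $\xi$ is algebraic and that $c_k=u_k/v$ satisfies \textup{(1)} and \textup{(2)} of Theorem~\ref{Theorem-main}. Then $k'-k\ll\log k$ for consecutive elements $k<k'$ of $\cK$.
\end{lemma}

\begin{proof}
Let $\Lambda=v^k\log(\xi^{C_k}/p_k)=u_1\cdots u_k\log\xi-v^k\log p_k>0$. We have $h(p_k)\ll C_k$ and $\log(u_1\cdots u_k)\ll k^2$. Theorem~\ref{Theorem-BW} and \eqref{eq:near} give
\[
-O(k^2C_k)\leq\log\Lambda\leq k\log v-0.47C_{k'}\log\xi .
\]
Therefore $3^{k'-k}\leq C_{k'}/C_k\ll k^2$.
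\end{proof}

Let $L(F)$ be the sum of the absolute values of the coefficients of a polynomial $F$. The multiplicity of an isolated common zero of $s$ polynomials in $s$ variables is the length of the local ring at that point modulo the ideal they generate.

\begin{theorem}\label{Theorem-BK}
Let $Q_1,\ldots,Q_s$ be polynomials in $X_1,\ldots,X_s$ whose coefficients are algebraic integers and whose degrees in $X_i$ are at most $E_i$. Let $\ell\geq 0$ be such that $L(Q)\leq e^{\ell}$ for every Galois conjugate $Q$ of every $Q_j$. Let $y$ run over the isolated common zeros in $(\Qb^\times)^s$, and let $\mu_y$ be the multiplicity of $y$. Then
\[
\sum_y\mu_y\leq s!\,E_1\cdots E_s,\qquad E_i\sum_y\mu_yh(y_i)\leq s!\,E_1\cdots E_s\,\ell\quad(1\leq i\leq s).
\]
\end{theorem}

\begin{proof}
The first bound is the Bern\v{s}tein--Ku\v{s}nirenko theorem for a box. The second is its arithmetic analogue, due to Mart\'inez and Sombra: see \cite[Theorem~1.1]{MS} and the mixed volume bound displayed after it. We apply that bound to the canonical height of the $i$th coordinate on $(\mathbb{P}^1)^s$. The associated polytope is the $i$th unit segment, and the roof functions are zero. Each of the $s$ remaining mixed volumes is at most $(s-1)!\prod_{l\neq i}E_l$.
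\end{proof}

For $\mathbf{t}\in\Z_{\geq 0}^r$, define the operator
\[
\Delta_{\mathbf{t}}=\prod_{i=1}^r\frac{X_i^{t_i}}{t_i!}\frac{\partial^{t_i}}{\partial X_i^{t_i}}.
\]
It multiplies the monomial $X^{\mathbf{j}}$ by $\prod_i\binom{j_i}{t_i}$. So it introduces no new monomials and preserves integrality, and
\begin{equation}\label{eq:length}
\sum_{\mathbf{t}}L(\Delta_{\mathbf{t}}F)\leq 2^{\deg F}L(F).
\end{equation}
When positive integers $T_1,\ldots,T_r$ are given, we put $\|\mathbf{t}\|=t_1/T_1+\cdots+t_r/T_r$.

The proof of the next lemma follows the method of Faltings' product theorem \cite{Faltings}, as applied to Roth's lemma by Evertse \cite{Evertse}. We choose the equations so that the factorial in Theorem~\ref{Theorem-BK} cancels. The use of a group of roots of unity is in the spirit of Bombieri's equivariant Thue--Siegel method \cite{Bombieri}.

\begin{lemma}\label{Lemma-Roth}
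Let $D_1\geq T_1>D_2\geq T_2>\cdots>D_r\geq T_r$ be positive integers, and put $D=D_1+\cdots+D_r$. Let $F\in\Z[X_1,\ldots,X_r]$ be non-zero, of degree at most $D_i$ in $X_i$. Let $\Gamma$ be a finite subgroup of $\mathbb{T}=(\Qb^\times)^r$ on which all the monomials occurring in $F$ define the same character, and let $n_i$ be the order of the $i$th projection of $\Gamma$. Suppose that $z\in\mathbb{T}$ satisfies $\Delta_{\mathbf{t}}F(z)=0$ whenever $\|\mathbf{t}\|\leq r$. Then for some $i$ we have
\[
n_iD_ih(z_i)\leq \ell\prod_{l=1}^{i}\frac{D_l}{T_l},\qquad\text{where }\ell=\log\bigl(2^DD^rL(F)\bigr).
\]
\end{lemma}

\begin{proof}
\noindent\underline{Step 1} (a component of high multiplicity). For $0\leq j\leq r$, let $V_j\subset\mathbb{T}$ be the set of common zeros of the $\Delta_{\mathbf{t}}F$ with $\|\mathbf{t}\|\leq j$. Let $e_j$ be the least codimension of a component of $V_j$ through $z$. Then $e_0=1$ and $e_r\leq r$. Let $s$ be the least positive integer with $e_s\leq s$. Thus $e_{j-1}\geq j$ for $1\leq j\leq s$.

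We choose polynomials $P_1,\ldots,P_s$ with two properties. First, $P_j$ is a linear combination of the $\Delta_{\mathbf{t}}F$ with $\|\mathbf{t}\|\leq j-1$, with coefficients in $\{0,1,\ldots,D^r\}$. Second, all components of $\{P_1=\cdots=P_j=0\}$ through $z$ have codimension $j$.

Suppose that $P_1,\ldots,P_{j-1}$ have been chosen. By B\'ezout's inequality, their zero set has at most $D^r$ components through $z$. None of these lies in $V_{j-1}$, because $e_{j-1}\geq j$. So it suffices for the coefficient vector of $P_j$ to avoid at most $D^r$ proper linear subspaces, and this is possible within the stated range. By \eqref{eq:length} we have $L(P_j)\leq e^\ell$.

Let $Z$ be a component of $V_s$ through $z$ of codimension at most $s$. It lies in $V=\{P_1=\cdots=P_s=0\}$. Hence it has codimension exactly $s$ and is a component of $V$. Let $\mu$ be the length of $\mathcal{O}_{\mathbb{T},Z}/(P_1,\ldots,P_s)$. Since $Z\subset V_s$, Leibniz's rule shows that
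\begin{equation}\label{eq:order}
\Delta_{\mathbf{t}}P_j\text{ vanishes on }Z\text{ whenever }\|\mathbf{t}\|\leq s+1-j.
\end{equation}

\smallskip
\noindent\underline{Step 2} (bounds for $\mu$). Call a set $I\subset\{1,\ldots,r\}$ with $s$ elements \emph{admissible} if the functions $X_l$ $(l\notin I)$ are algebraically independent on $Z$. For such $I$, let $Z_I$ be the set of smooth points $y$ of $Z$ which lie on no other component of $V$, and at which the $X_l-y_l$ $(l\notin I)$ form a regular system of parameters of $Z$. This is a dense open subset of $Z$.

For $y\in Z_I$, the ring $\mathcal{O}_{\mathbb{T},y}/(P_1,\ldots,P_s)$ is Cohen--Macaulay and has a single minimal prime. Hence, by the associativity formula \cite[Theorems~14.7 and 17.11]{Matsumura}, the point $(y_l)_{l\in I}$ is an isolated zero of multiplicity $\mu$ of the system obtained from $P_1,\ldots,P_s$ by putting $X_l=y_l$ for $l\notin I$. We claim that
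\begin{equation}\label{eq:mu}
s!\prod_{l\in I}T_l\leq\mu\leq s!\prod_{l\in I}D_l\qquad\text{for every admissible }I.
\end{equation}

The upper bound follows from Theorem~\ref{Theorem-BK} after clearing denominators. For the lower bound, put $N=T_1\cdots T_r$ and substitute $X_l=y_l+Y_l^{N/T_l}$ for $l\in I$. This multiplies the multiplicity by $\prod_{l\in I}(N/T_l)$. By \eqref{eq:order}, the $j$th equation now vanishes to order at least $N(s+1-j)$ at the origin. An intersection multiplicity is at least the product of the orders \cite[Corollary~12.4]{Fulton}. Thus $\mu\prod_{l\in I}(N/T_l)\geq s!\,N^s$, which proves \eqref{eq:mu}.

\smallskip
\noindent\underline{Step 3} (a constant coordinate). Let $\mathcal{R}$ be the space of vectors $(\lambda_1,\ldots,\lambda_r)$ over the function field of $Z$ such that $\sum_l\lambda_l\,dX_l=0$ on $Z$. Its dimension is $s$. A set $I$ with $s$ elements is admissible if and only if no non-zero vector of $\mathcal{R}$ is supported outside $I$.

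Let $I=\{i_1<\cdots<i_s\}$ be the set of positions of the first non-zero entries of the non-zero vectors of $\mathcal{R}$. Let $I'=\{i'_1<\cdots<i'_s\}$ be the set of positions of their last non-zero entries. Both sets are admissible.

The vectors of $\mathcal{R}$ supported in $[i_j,r]$ form a space of dimension $s-j+1$. Those supported in $[1,i'_j]$ form a space of dimension $j$. These two spaces share a non-zero vector, so $i_j\leq i'_j$. If $i_j=i'_j$, this vector shows that $X_{i_j}$ is constant on $Z$. If $i_j<i'_j$, then $D_{i'_j}<T_{i_j}$.

By \eqref{eq:mu} we have $\prod_jT_{i_j}\leq\prod_jD_{i'_j}$. Hence $i_j=i'_j$ for at least one $j$. Let $i$ be the largest of these common values. Then $i\in I'$, we have $X_i=z_i$ on $Z$, and
\begin{equation}\label{eq:ratio}
\frac{s!}{\mu}\prod_{l\in I'}D_l\leq\prod_{j=1}^s\frac{D_{i'_j}}{T_{i_j}}\leq\prod_{l=1}^i\frac{D_l}{T_l}.
\end{equation}

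\smallskip
\noindent\underline{Step 4} (heights). Every monomial of $P_j$ occurs in $F$, so translation by an element of $\Gamma$ multiplies $P_j$ by a non-zero constant. Choose $n_i$ elements $\gamma\in\Gamma$ with distinct $i$th coordinates. For each of them, the projection of $\gamma Z_{I'}$ to the coordinates outside $I'$ contains a dense open set. Torsion points are Zariski dense, so there is a tuple $(\omega_l)_{l\notin I'}$ of roots of unity which lies in all these projections.

Put $X_l=\omega_l$ for $l\notin I'$ in $P_1,\ldots,P_s$. The resulting system satisfies the hypotheses of Theorem~\ref{Theorem-BK} with our $\ell$. It has $n_i$ distinct isolated zeros of multiplicity $\mu$, whose $X_i$-coordinates are $\gamma_iz_i$. Therefore
\[
D_in_i\mu\, h(z_i)\leq s!\,\ell\prod_{l\in I'}D_l.
\]
Together with \eqref{eq:ratio}, this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-main}}\label{Section-Proof}

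Suppose that $\xi$ is algebraic of degree at most $d$ and that $\xi^{C_m}\notin\cP$ for all $m$. Let $p_k$ and $\cK$ be as in Lemma~\ref{Lemma-near}. In this section, implied constants depend only on $d$, $v$, and the sequence $(c_k)$.

Define $\lambda>0$ by $30^\lambda=2v^2$. Take a sufficiently large $k_1\in\cK$. Let $k_1<k_2<\cdots<k_{r+1}$ be consecutive elements of $\cK$, where $k_{r+1}$ is the first one which is at least $(1+\lambda)k_1$. Put $g_i=k_{i+1}-k_i$ and $G=k_{r+1}-k_1$. By Lemma~\ref{Lemma-gaps},
\begin{equation}\label{eq:window}
g_i\ll\log k_1,\qquad 0\leq G-\lambda k_1\ll\log k_1,\qquad \frac{k_1}{\log k_1}\ll r\leq G.
\end{equation}
Let $W$ be a multiple of $(30v)^Gu_1u_2\cdots u_{k_r}$ which is sufficiently large in terms of $k_1$. For $1\leq i\leq r$, we set
\[
D_i=\frac{W}{C_{k_i}},\qquad T_i=\frac{D_i}{(30v)^{g_i}},\qquad z_i=p_{k_i}\xi^{-C_{k_i}}.
\]
Then $D_i,T_i\in\N$, and $D=D_1+\cdots+D_r\leq 3W/(2C_{k_1})\leq W$. Condition (3) gives
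\begin{equation}\label{eq:TC}
T_iC_{k_{i+1}}\geq W\Bigl(\frac{32dv}{30v}\Bigr)^{g_i}\geq\frac{16}{15}dW.
\end{equation}
In particular, $T_i>D_{i+1}$ for $i<r$. Since $0.47\cdot 16/15>0.501$, we see from \eqref{eq:near} and \eqref{eq:TC} that
\begin{equation}\label{eq:close}
0<1-z_i\leq\xi^{-0.501dW/T_i}.
\end{equation}
We write $z=(z_1,\ldots,z_r)$, $\mathbf{1}=(1,\ldots,1)$, and $\sigma(\mathbf{j})=j_1C_{k_1}+\cdots+j_rC_{k_r}$.

\begin{lemma}\label{Lemma-auxiliary}
There is a non-zero $F\in\Z[X_1,\ldots,X_r]$, of degree at most $D_i$ in $X_i$, such that
\begin{itemize}
\item $L(F)\leq 8^D$\textup{;}
\item $\Delta_{\mathbf{t}}F(\mathbf{1})=0$ whenever $\|\mathbf{t}\|<2r$\textup{;}
\item if $X^{\mathbf{j}}$ and $X^{\mathbf{j}'}$ occur in $F$, then $\sigma(\mathbf{j})\leq rW/2$ and $\sigma(\mathbf{j})-\sigma(\mathbf{j}')\in\Z\cap[-W,W]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the integer vectors $\mathbf{j}$ with $0\leq j_i\leq D_i$. By the symmetry $j_i\mapsto D_i-j_i$, at least half of them have $\sigma(\mathbf{j})\leq rW/2$. Divide $[0,rW/2]$ into $r$ equal intervals, and note that $\sigma(\mathbf{j})\in v^{-k_r}\Z$. By the pigeonhole principle, there is a set $\cJ$ of exponent vectors with the third property and with
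\[
\#\cJ\geq\frac{D_1\cdots D_r}{2rv^{k_r}}.
\]
We regard the coefficients of the $X^{\mathbf{j}}$ with $\mathbf{j}\in\cJ$ as unknowns.

Since $W$ is large, $\sum_i1/T_i\leq 1$. Comparing with the volume of a simplex, we see that the number $R$ of equations imposed by the second property satisfies
\[
R\leq\frac{(2r+1)^r}{r!}T_1\cdots T_r\leq 2(2e)^r(30v)^{-G}D_1\cdots D_r.
\]
We have $r\leq G$, $k_r\leq k_1+G$, and $(2e)^2<30$. Hence, by \eqref{eq:window},
\begin{equation}\label{eq:count}
\frac{R}{\#\cJ}\leq 4rv^{k_1}\Bigl(\frac{2e}{30}\Bigr)^G\leq 4rv^{k_1}30^{-\lambda k_1/2}=4r\,2^{-k_1/2}\leq\frac12.
\end{equation}
The equations have integer coefficients of absolute value at most $2^D$, and $\#\cJ\leq 2^D$. By Siegel's lemma \cite[Lemma~2.9.1]{BG}, they have a non-zero integer solution with entries of absolute value at most $4^D$. Thus $L(F)\leq 8^D$.
\end{proof}

\begin{lemma}\label{Lemma-nonzero}
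There is $\mathbf{t}$ with $\|\mathbf{t}\|\leq r$ and $\Delta_{\mathbf{t}}F(z)\neq 0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be generated by $\gamma=(\exp(2\pi\sqrt{-1}\,C_{k_i}))_{1\leq i\leq r}$. The value $\gamma^{\mathbf{j}}=\exp(2\pi\sqrt{-1}\,\sigma(\mathbf{j}))$ is the same for all monomials of $F$. By condition (1), the $i$th projection of $\Gamma$ has order $v^{k_i}$.

Since $k_1$ is large, $\xi$ is a unit at all places above the prime $p_{k_i}$. These places alone give
\[
h(z_i)=h(1/z_i)\geq\log p_{k_i}\geq\tfrac12C_{k_i}\log\xi.
\]
Since $W$ is large, we also have $\log(2^DD^rL(F))\leq 3D\leq 5W/C_{k_1}$.

If the assertion were false, Lemma~\ref{Lemma-Roth} would give an index $i$ with
\[
\tfrac12v^{k_i}W\log\xi\leq\frac{5W}{C_{k_1}}(30v)^{k_{i+1}-k_1}.
\]
By \eqref{eq:window}, this implies
\[
v^{k_1}C_{k_1}\log\xi\leq 10\,v^{g_i}30^G\leq(2v^2)^{k_1}k_1^{O(1)}.
\]
However, $v^{k_1}C_{k_1}\gg(32v^2)^{k_1}$ by condition (3). This is a contradiction for large $k_1$.
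\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main}]
Let $H=\Delta_{\mathbf{t}}F$, with $\mathbf{t}$ as in Lemma~\ref{Lemma-nonzero}. Then $L(H)\leq 16^D$. By Leibniz's rule, $\Delta_{\mathbf{t}'}H(\mathbf{1})=0$ whenever $\|\mathbf{t}'\|<r$. Taylor's formula, \eqref{eq:length}, and \eqref{eq:close} yield
\begin{equation}\label{eq:upper}
|H(z)|\leq\sum_{\|\mathbf{t}'\|\geq r}|\Delta_{\mathbf{t}'}H(\mathbf{1})|\prod_{i=1}^r|z_i-1|^{t'_i}\leq 32^D\xi^{-0.501drW}.
\end{equation}

Write $H=\sum a_{\mathbf{j}}X^{\mathbf{j}}$, and let $S\leq rW/2$ be the largest value of $\sigma(\mathbf{j})$ with $a_{\mathbf{j}}\neq 0$. Then $\xi^SH(z)=Q(\xi)$, where
\[
Q(X)=\sum_{\mathbf{j}}a_{\mathbf{j}}\,p_{k_1}^{j_1}\cdots p_{k_r}^{j_r}X^{S-\sigma(\mathbf{j})}.
\]
By Lemma~\ref{Lemma-auxiliary}, $Q$ lies in $\Z[X]$ and has degree at most $W$. Since $p_k\leq\xi^{C_k}$, we have $L(Q)\leq 16^D\xi^S$.

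Let $M$ be the Mahler measure of $\xi$. As $Q(\xi)\neq 0$, the resultant of $Q$ and the minimal polynomial of $\xi$ over $\Z$ is a non-zero integer. This gives Liouville's inequality $|Q(\xi)|\geq L(Q)^{1-d}M^{-W}$. Therefore
\begin{equation}\label{eq:lower}
|H(z)|\geq 16^{(1-d)D}\xi^{-drW/2}M^{-W}.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} and using $D\leq W$, we obtain
\[
0.001\,dr\log\xi\leq d\log 32+\log M.
\]
This is impossible for large $k_1$, since $r\gg k_1/\log k_1$.
\end{proof}

\section{Proofs of Theorems~\ref{Theorem-dimension} and \ref{Theorem-dense}}\label{Section-Real}

\begin{proof}[Proof of Theorem~\ref{Theorem-dimension}]
Fix $\alpha>1$ and $B>3$. There are only countably many algebraic numbers, so it suffices to show that
\[
E=\{c\in[3,B]\colon\xi_c=\alpha\}
\]
has dimension $0$. Implied constants may depend on $\alpha$ and $B$. By a \emph{class of level $k$} we mean a non-empty set consisting of all $c\in E$ with prescribed values $p_j=\lfloor\alpha^{c^j}\rfloor$ for $1\leq j\leq k$. By the mean value theorem, such a class has diameter $O(\alpha^{-3^k})$.

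\smallskip
\noindent\textbf{Claim:} For large $k$, each class of level $k$ contains $O(kB^k)$ classes of level $k+1$.
\smallskip

Let $b_0<b_1<\cdots<b_n$ lie in one class of level $k$ and in distinct classes of level $k+1$, where $n\geq 2$. Then the odd primes $q_l=\lfloor\alpha^{b_l^{k+1}}\rfloor$ are strictly increasing. Let $1\leq l<n$ and $b=b_{l+1}$. Lemma~\ref{Lemma-Mills} with $f_m(t)=b^mt$ $(m\geq k+1)$ and $Y=q_l$ gives $w>1$ such that $\lfloor w^{b^{k+1}}\rfloor=q_l$ and $\lfloor w^{b^m}\rfloor\in\cP$ for all $m>k+1$.

Since $q_l<q_{l+1}$, we have $w<\alpha=\xi_b$, and so $w\notin\cW(b)$. Hence there is $j$ with $1\leq j\leq k$ and $w^{b^j}<p_j\leq\alpha^{b_0^j}$. On the other hand, $w^{b^{k+1}}\geq q_l>\alpha^{b_{l-1}^{k+1}}$. Thus
\[
\Bigl(\frac{b_{l-1}}{b}\Bigr)^{k+1}<\frac{\log w}{\log\alpha}<\Bigl(\frac{b_0}{b}\Bigr)^j\leq\frac{b_0}{b}.
\]
In terms of $x_l=\log(b_l/b_0)$, this says that $x_{l+1}>(1+1/k)x_{l-1}$. From $q_1\geq q_0+2$ and the mean value theorem we get $x_1\geq\exp(-O(B^k))$. Since $x_n\leq\log B$, it follows that $n\ll kB^k$. This proves the claim.

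By the claim, there are at most $\exp(O(k^2))$ classes of level $k$, and they cover $E$. For each $\epsilon>0$ we have $\exp(O(k^2))\,\alpha^{-\epsilon 3^k}\to 0$ as $k\to\infty$. Therefore $E$ has Hausdorff dimension $0$.
\end{proof}

For Theorem~\ref{Theorem-dense}, we first fix the initial primes on a small range of exponents. Put $\phi(A)=\log\log A$ for $A>1$, so that $\phi(A^{c^j})=\phi(A)+j\log c$.

\begin{lemma}\label{Lemma-cell}
Let $J\subset[3,\infty)$ be a non-empty open interval. There is $x_0$ with $e^{x_0}\in J$ which has the following property. For every sufficiently large $k$, there are primes $p_1,\ldots,p_k$ with $p_k\geq 2^{3^{k-1}}$ and an index $i\leq k$ such that, with $\rho=p_k^{-1.41}$, the following hold whenever $|\log c-x_0|\leq 2\rho$ and $A>1$\textup{:}
\begin{enumerate}
\item[(a)] if $A^{c^i}<p_i$, then $A\notin\cW(c)$\textup{;}
\item[(b)] if $0\leq\phi(A^{c^i})-\phi(p_i)\leq k\rho$, then $\lfloor A^{c^j}\rfloor=p_j$ for $1\leq j\leq k$.
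\end{enumerate}
\end{lemma}

\begin{proof}
Let $n,n'\geq 2$ and $l\geq 1$ be integers. If $|\phi(n')-\phi(n)-lx|<n'^{-7/5}$ for some $x\geq\log 3$, then $n\ll n'^{1/3}$ and $l\ll\log n'$. So, for a given $n'$, the set of $x\geq\log3$ for which this happens with some $n$ and $l$ has measure $O(n'^{-16/15}\log n')$. We apply the Borel--Cantelli lemma and discard the countably many $x$ for which some $\phi(n')-\phi(n)-lx$ is zero. This gives $x_0$ with $e^{x_0}\in J$ and $\kappa>0$ such that
\begin{equation}\label{eq:generic}
|\phi(n')-\phi(n)-lx_0|\geq\kappa n'^{-7/5}\qquad\text{for all }n,n'\geq 2\text{ and }l\geq 1.
\end{equation}

Let $c_0=e^{x_0}$. Let $a>1$ be the least number for which $p_j=\lfloor a^{c_0^j}\rfloor$ is prime for $1\leq j\leq k$. By minimality, $a^{c_0^i}=p_i$ for some $i\leq k$. Also $p_1\leq\cdots\leq p_k$ and $p_k\geq 2^{3^{k-1}}$. Consider the finitely many linear functions
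\[
\psi_{n,j}(x)=\phi(n)-jx\qquad(1\leq j\leq k,\quad 2\leq n\leq p_j+1).
\]
At $x_0$, any two of them differ by $\gg p_k^{-7/5}$. This is clear when their indices $j$ are equal, and otherwise it follows from \eqref{eq:generic}. We have $k\rho=o(p_k^{-7/5})$ as $k\to\infty$. So for large $k$, these functions keep their order and stay more than $k\rho$ apart on $|x-x_0|\leq 2\rho$.

Now $A^{c^j}\geq n$ if and only if $\phi(A)\geq\psi_{n,j}(\log c)$. In both (a) and (b), $\phi(A)$ lies below every $\psi_{p_j+1,j}(\log c)$. Hence the first $k$ integer parts are determined by the set of our functions whose value at $\log c$ is at most $\phi(A)$. In case (b), this set is the same as for the pair $(c_0,a)$, which proves (b). In case (a), it is the same as for a pair $(c_0,a')$ with $1<a'<a$. Then one of the first $k$ integer parts is not prime, by the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-dense}]
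We keep the notation of Lemma~\ref{Lemma-cell}. We take $k$ so large that, in particular, $e^x\in J$ for $|x-x_0|\leq 2\rho$. Let $|\log b-x_0|<\rho$ and $\alpha=p_i^{1/b^i}$. As $b$ varies, $\alpha$ fills an open interval. So it suffices to find $c\in J$ with $\xi_c=\alpha$.

By (b) we have $\alpha^{b^k}\geq p_k$. Apply Lemma~\ref{Lemma-Mills} with $f_m(t)=t^m\log\alpha$ $(m\geq k)$ and $\tau=b$. It gives $b'\geq b$ such that $\lfloor\alpha^{b'^m}\rfloor\in\cP$ for all $m>k$, and
\[
\log(b'/b)\leq(b'^k-b^k)\log\alpha\leq 2p_k^{-57/40}\leq\rho.
\]
By (b) again, $\alpha\in\cW(b')$. The floor function is right-continuous, so there is a least $c\in[b,b']$ with $\alpha\in\cW(c)$. We show that $\xi_c=\alpha$.

Suppose that $w\in\cW(c)$ and $w<\alpha$. Let $m$ be the first index with $q=\lfloor w^{c^m}\rfloor<\lfloor\alpha^{c^m}\rfloor$. By (a) and (b), we have $w^{c^i}\geq p_i$ and $m>k$. Also $q\geq 2^{3^{m-1}}$ and $\alpha^{c^m}\geq q+2$. Put $\delta=\phi(\alpha)-\phi(w)$ and $Y=q+1-1/(2m)$. Since $q$ is large,
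\[
\delta\geq\phi(q+2)-\phi(q+1)\geq\frac{1}{2q\log q}\geq m\bigl(\phi(q+1)-\phi(Y)\bigr).
\]
Define $b_1\in(0,c)$ by $\alpha^{b_1^m}=Y$. Then
\[
m\log(c/b_1)=\delta+\phi(w^{c^m})-\phi(Y)\leq(1+1/m)\delta.
\]
Hence $(m-1)\log(c/b_1)\leq\delta$, which means that
\begin{equation}\label{eq:sandwich}
w^{c^j}\leq\alpha^{b_1^j}\qquad(1\leq j<m).
\end{equation}
The case $j=i$ gives $\alpha^{b_1^i}\geq p_i$, so $b_1\geq b$.

We now apply Lemma~\ref{Lemma-Mills} with $f_j(t)=t^j\log\alpha$ $(j\geq m)$ and $\tau=b_1$. It gives $b_2\geq b_1$ such that $\lfloor\alpha^{b_2^j}\rfloor\in\cP$ for all $j>m$, and
\[
q<\alpha^{b_2^m}\leq q+1-\frac1{2m}+3q^{-17/40}<q+1.
\]
Thus $b_2<c$ and $\lfloor\alpha^{b_2^m}\rfloor=q\in\cP$. For $j<m$, \eqref{eq:sandwich} places $\alpha^{b_2^j}$ between $w^{c^j}$ and $\alpha^{c^j}$, and these two numbers have the same prime integer part. Therefore $\alpha\in\cW(b_2)$, which contradicts the choice of $c$.
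\end{proof}

\section{Further discussions}\label{Section-Further}

Three obstacles separate Theorem~\ref{Theorem-rational} from Question~\ref{Question-1}.

The first is the size of $c$. In the count \eqref{eq:count}, each index $k$ costs a factor $v$, while the quality of the corresponding approximation lets us recover at most a constant multiple of $c$. Better results on gaps between primes, even Cram\'er's conjecture, would change only this constant. So our method does not reach exponents which are small compared with their denominators.

The second is the factor $d$ in the exponent of $\xi$ in \eqref{eq:lower}. For integer exponents, the theorem of Corvaja and Zannier avoids this loss by means of the Subspace Theorem. We have not found a counterpart of that argument for targets of degree about $v^k$.

The third is the alternative $\xi^{C_m}\in\cP$ in Theorem~\ref{Theorem-main}. For integer exponents it is impossible, since $\xi^{C_{m+1}}$ would be a proper power of a prime. For real exponents it does occur.

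\begin{proposition}
There are arbitrarily large real numbers $c$ such that $\xi_c^{\,c}=2$.
\end{proposition}

\begin{proof}
Let $q$ be a large prime, and define $\tau$ by $2^\tau=q$. Lemma~\ref{Lemma-Mills} with $f_m(t)=t^m\log 2$ $(m\geq 1)$ gives $c\geq\tau$ such that $\lfloor 2^{c^m}\rfloor\in\cP$ for all $m\geq 1$. Then $2^{1/c}\in\cW(c)$. No smaller number lies in $\cW(c)$, because $2$ is the least prime.
\end{proof}

Thus minimality alone cannot exclude this alternative. For a rational $c$, it would be enough to show that for every prime $p$ some $\lfloor p^{c^j}\rfloor$ is composite. We do not know how to prove this for any non-integral rational $c\geq 3$.

\end{document}
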